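\documentclass[11pt]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\su}{\mathfrak{su}(2)}
\newcommand{\F}{\mathcal F}
\newcommand{\Res}{\mathcal R}
\newcommand{\ee}{\mathrm e}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}
\title{Nonnegative-Charge Iterated Magnetic Bags\\ from the Maximum Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Sun and Wang that every
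iterated magnetic bag with nonnegative charge densities is a limit of smooth
$SU(2)$ Bogomolny monopoles. A maximum principle for Hermitian metrics replaces
the perturbative gluing argument, and the approximate solution only has to be
correct up to a bounded factor.
\end{abstract}

\section{Introduction}\label{sec:intro}

A \emph{magnetic bag} is an abelian field whose magnetic charge is spread over a
closed surface. Bolognesi~\cite{Bolognesi} proposed that $SU(2)$ monopoles of
large charge can resemble such bags, and Manton~\cite{Manton} considered round
bags with several layers. In the form given by Harland, Palmer and
S\"amann~\cite{HPS}, Bolognesi's conjecture asks for monopoles that converge to a
given bag while the charge and the coupling tend to infinity at the same rate.
Taubes~\cite{Taubes} built monopoles resembling the round bag. Sun and
Wang~\cite{SunWang} recently proved the conjecture for all iterated bags with
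nonnegative charge densities.

In this paper, we give a simpler proof of the full theorem of Sun and Wang.

The constructions in \cite{Taubes,SunWang} are perturbative. They glue $N$
Prasad--Sommerfield monopoles with individually matched masses into a Dirac
background, show that the total error is small, and invert the linearized
equation uniformly in $N$. We write the Bogomolny equation as an equation for a
positive $2\times2$ matrix, and make two observations which remove the need for
a small error.
\begin{itemize}
\item \emph{A crude model is correct up to a bounded factor.} Fill in the Dirac
singularities by cutoff functions, leaving an error of size one at each of the
$N$ centers. By the maximum principle, there is an exact solution whose distance
from this model is at most the Newton potential of the error. That potential is
bounded independently of $N$, because the Dirac Higgs function is positive
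between the centers.
\item \emph{A bounded factor is invisible in the limit.} The Higgs field is a
logarithmic derivative of the matrix. On a ball of radius $R$ far from the
centers, a bounded factor changes its norm by only $O(1/R)$.
\end{itemize}
Thus we need no Prasad--Sommerfield monopole, no matching of masses, no gauge
fixing, and no uniform right inverse or fixed-point estimate. The centers are
chosen by rounding on a cubical grid, so no partition theorem for surfaces is
needed either. Apart from the definition of the charge, we quote only textbook
facts: the implicit function theorem and the standard theory of the scalar
Laplacian~\cite{GT}. In exchange, we lose the description of the fields near the
centers that gluing provides, which is not part of the theorem.

Several ingredients come from earlier work. The multi-center Dirac background is
that of \cite{Taubes}. The reduction to a strictly positive Higgs function by a
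diagonal argument is taken from \cite{SunWang}. The matrix equation is
Yang's~\cite{Yang}. Its Dirichlet problem was solved by
Donaldson~\cite{Donaldson92} and by Coifman and Semmes~\cite{CS}, and exhaustion
controlled by a Poisson equation appears in Ni and Ren~\cite{NiRen}. The results
of Section~\ref{sec:exact} are therefore known in substance; we prove them
because the proofs are short in our setting. Jarvis~\cite{Jarvis} constructed
monopoles nonperturbatively from approximate solutions attached to rational maps,
and related schemes for singular monopoles appear in \cite{Mochizuki,Early}. Our
model is likewise suggested by the rational maps of
Donaldson~\cite{Donaldson84}, although we do not use his classification. What we
add is the pair of observations above and a model for which they hold uniformly
in the charge.

We use the conventions of \cite{SunWang}. The norm on $\su$ comes from
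$\langle X,Y\rangle=-2\tr(XY)$. A \emph{monopole} with coupling $e>0$ is a pair
$(A,\Phi)$, consisting of an $\su$-valued one-form and function on $\R^3$, with
\[
 F_{A,e}=*d_{A,e}\Phi,\qquad F_{A,e}=dA+\frac e2[A\wedge A],\qquad
 d_{A,e}\Phi=d\Phi+e[A,\Phi].
\]
It has \emph{mass} $v>0$ if $|\Phi|\to v$ at infinity, and \emph{finite energy}
if $F_{A,e}$ and $d_{A,e}\Phi$ are square integrable. Where $\Phi\neq0$, the
equation gives $\langle F_{A,e},\Phi/|\Phi|\rangle=*d|\Phi|$. The
\emph{topological charge} of a finite-energy monopole of positive mass is the
integer $N$ defined by
\begin{equation}\label{eq:charge}
 \lim_{r\to\infty}\int_{|x|=r}*d|\Phi|=\frac{4\pi N}{e};
\end{equation}
the limit exists by \cite[Ch.~IV]{JT}. An upright $\ee$ denotes the base of the
exponential.

Let $K_0\Subset\cdots\Subset K_{n-1}$, $n\geq1$, be smoothly bounded, bounded
domains in $\R^3$. Put $\Sigma_i=\partial K_i$ and $S=\bigcup_i\Sigma_i$. The
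complement of $S$ consists of
\[
 \Omega_0=K_0,\qquad \Omega_j=K_j\setminus\overline{K_{j-1}}\quad(0<j<n),\qquad
 \Omega_n=\R^3\setminus\overline{K_{n-1}}.
\]
For $0\leq v_0<\cdots<v_n$, let $\phi$ be the continuous function that is
harmonic off $S$, equals $v_i$ on $\Sigma_i$, and tends to $v_n$ at infinity. Put
$\phi_j=\phi|_{\Omega_j}$ and $f_j=*d\phi_j$. Let $\sigma_i$ be the jump of the
outward normal derivative of $\phi$ across $\Sigma_i$, outer value minus inner
value.

\begin{definition}
The data $\{(\Omega_j,f_j,\phi_j)\}_{j=0}^n$ form a \emph{nonnegative-charge
iterated magnetic bag} if every $\sigma_i$ is nonnegative. Its charge measure is
$d\mu=\sum_i\sigma_i\,dS_i$, and its total charge is $q=\mu(S)$.
\end{definition}

Green's formula gives $\Delta\phi=\mu$, where $\Delta=\sum_i\partial_{x_i}^2$. By
Liouville's theorem and the minimum principle,
\begin{equation}\label{eq:newton}
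 \phi=v_n-\frac1{4\pi}U_\mu\geq0,\qquad U_\mu(x):=\int\frac{d\mu(y)}{|x-y|}.
\end{equation}
Since $\phi$ is not constant, $q>0$.

\begin{theorem}[Main theorem; Sun and Wang \cite{SunWang}]\label{thm:main}
For every nonnegative-charge iterated magnetic bag there are smooth finite-energy
$SU(2)$ monopoles $(A^{(k)},\Phi^{(k)})$ on $\R^3$ of mass $v_n$, whose couplings
$e_k$ and topological charges $N_k$ satisfy
\[
 e_k\to\infty,\qquad N_k\to\infty,\qquad 4\pi N_k/e_k\to q,
\]
and for which, with $\F^{(k)}=*d|\Phi^{(k)}|$, the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $0\leq|\Phi^{(k)}|\leq v_n$ everywhere, and $|\Phi^{(k)}|\to\phi$ uniformly
on compact subsets of $\R^3\setminus S$.
\item $\F^{(k)}\to f_j$ in $C^\infty(K)$ for each $j$ and each compact
$K\subset\Omega_j\cap\{\phi>0\}$.
\item $|\Phi^{(k)}|\to\phi$ in $L^1_{\mathrm{loc}}(\R^3)$, and
$\F^{(k)}\to*d\phi$ in the sense of distributions on $\R^3$.
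\end{enumerate}
\end{theorem}

The surfaces play no role in our proof. It applies unchanged to any nonzero
positive measure $\mu$ on a compact set $S$ for which \eqref{eq:newton} holds.

Section~\ref{sec:model} attaches an approximate solution to an array of points,
and Section~\ref{sec:arrays} chooses the points. Section~\ref{sec:exact} produces
an exact solution at controlled distance from an approximate one.
Section~\ref{sec:limit} computes its Higgs norm and proves
Theorem~\ref{thm:main}.

\section*{Disclosure of AI usage}

The argument and the text of this paper were produced by an AI model, Claude.

\section{The approximate solution as a Hermitian metric}\label{sec:model}

Until the rescaling in Section~\ref{sec:limit}, the coupling is $e=1$. Balls
$B(x,R)$ are closed, and $B_R=B(0,R)$. Write $x=(z,t)$ with $z=x_1+ix_2$ and
$t=x_3$, and set
\[
 \partial_1=\partial_{x_1}-i\partial_{x_2},\qquad
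 \bar\partial_1=\partial_{x_1}+i\partial_{x_2},\qquad
 \partial_2=\bar\partial_2=\partial_t,
\]
so that $\Delta=\sum_{a=1}^2\bar\partial_a\partial_a$. A \emph{metric} is a
smooth function $H$ with values in the positive definite Hermitian $2\times2$
matrices. We identify it with the quadratic form $\xi^*H\xi$ in
$\xi=(\xi_1,\xi_2)\in\CC^2$. The pointwise distance $\dist(H,H')$ is the least
$\delta$ with $\ee^{-\delta}H'\leq H\leq\ee^\delta H'$. The \emph{residual} of
$H$ is
\[
 \Res(H):=\sum_a\bar\partial_a(H^{-1}\partial_aH).
\]
Equivalently,
\begin{equation}\label{eq:semilinear}
 H\Res(H)=\Delta H-\sum_a(\partial_aH)^*H^{-1}\partial_aH.
\end{equation}
Thus $\Res(H)$ is self-adjoint with respect to $H$. Inequalities for $\Res(H)$
refer to its eigenvalues, and $|\Res(H)|$ is their largest absolute value. For a
real function $\rho$ and an invertible holomorphic matrix $g(z)$, the definition
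gives
\begin{equation}\label{eq:rules}
 \begin{gathered}
 \Res(\ee^\rho H)=\Res(H)+(\Delta\rho)I,\qquad \tr\Res(H)=\Delta\log\det H,\\
 \Res(g^*Hg)=g^{-1}\Res(H)g.
 \end{gathered}
\end{equation}

\begin{lemma}\label{lem:dictionary}
A metric with $\Res(H)=0$ and $\det H=1$ determines a smooth $SU(2)$ monopole
with $e=1$ and $|\Phi|^2=-\det(H^{-1}\partial_tH)$.
\end{lemma}

\begin{proof}
Put $Z=H^{-1}\partial_1H$ and $T=H^{-1}\partial_tH$, and define
\[
 A=\tfrac12(Z\,dz+T\,dt),\qquad \Phi=-\tfrac i2T.
\]
These are traceless and satisfy $dH=A^*H+HA$ and $\Phi^*H+H\Phi=0$. Hence they
become $\su$-valued after the change of frame $H^{-1/2}$. In real components,
\[
 F_{12}-\nabla_3\Phi=\tfrac i2\Res(H)=0,\qquad
 F_{23}+iF_{31}=-\tfrac i2\bar\partial_1T=\nabla_1\Phi+i\nabla_2\Phi.
\]
The skew-adjoint and self-adjoint parts of the second identity are the remaining
two Bogomolny equations. Finally, $|\Phi|^2=\frac12\tr T^2=-\det T$.
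\end{proof}

A \emph{coframe} is a pair $(\eta_1,\eta_2)$ of independent linear forms on
$\CC^2$ that are holomorphic in $z$ and do not depend on $t$. Distances,
$|\Res(H)|$ and $\det(H^{-1}\partial_tH)$ may be computed from the matrix of $H$
in any coframe. We call a metric \emph{abelian with potential $u$} if it has the
form
\[
 \ee^u|\eta_1|^2+\ee^{-u}|\eta_2|^2,\qquad \Delta u=0,\qquad
 \eta_1\wedge\eta_2=\xi_1\wedge\xi_2.
\]
Such a metric has residual zero, determinant one, and Higgs norm $|\partial_tu|$.

For a set $\Theta$ of $N$ points $p_j=(z_j,t_j)$, write
\[
 \zeta_j=z-z_j,\qquad \tau_j=t-t_j,\qquad r_j=|x-p_j|,\qquad
 \phi_\Theta=v-\sum_j\frac1{r_j}.
\]
The convex vertical prisms $V_j=\{x:|\zeta_j|\leq|\zeta_k|\text{ for all }k\}$
cover $\R^3$.

\begin{definition}\label{def:admissible}
Fix $v,m,\Lambda>0$. For $L\geq1$, the pair $(\Theta,L)$ is \emph{admissible} if
$|z_j-z_k|\geq10L$ for $j\neq k$ and, on each $V_j$,
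\[
 \sum_{k\neq j}\frac1{|\zeta_k|}\leq\Lambda,\qquad
 v-\sum_{k\neq j}\frac1{r_k}\geq2m.
\]
\end{definition}

\begin{proposition}\label{prop:model}
There are $C$ and $L_0$, depending only on $v,m,\Lambda$, such that every
admissible pair with $L\geq L_0$ has a metric $H_0$ on $\R^3$ with $\det H_0=1$
and the following properties.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $|\Res(H_0)|\leq C\sum_j(1+r_j^2)^{-5/2}$.
\item If $s:=\min_jr_j(x)\geq L^2$, then on $B(x,L)$ the metric $H_0$ is within
distance $1/s$ of an abelian metric whose potential satisfies
\begin{equation}\label{eq:potential}
 \partial_tu=\phi_\Theta\geq m,\qquad |\nabla u|\leq C.
\end{equation}
\item Outside a sufficiently wide vertical cylinder, depending on $\Theta$, the
metric $H_0$ is itself abelian with a potential satisfying \eqref{eq:potential}.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: three forms of the Dirac solution.}
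We have $(r_j+\tau_j)(r_j-\tau_j)=|\zeta_j|^2$. Where $r_j\pm\tau_j>0$, its
logarithm is harmonic, with $t$-derivative $\pm1/r_j$ and squared gradient
$2/(r_j(r_j\pm\tau_j))$. This gradient is therefore at most $2/|\zeta_j|$, and at
most $2/r_j$ where $\pm\tau_j\geq0$. Set
\[
 \alpha=\frac{\ee^{vt}}{\prod_k(r_k+\tau_k)},\qquad
 \beta=\frac{\ee^{-vt}}{\prod_k(r_k-\tau_k)},\qquad Q=\prod_k\zeta_k.
\]
Then $\alpha\beta|Q|^2=1$ and
$\partial_t\log\alpha=-\partial_t\log\beta=\phi_\Theta$. Removing the $j$-th
factors gives $\alpha_j=(r_j+\tau_j)\alpha$ and $\beta_j=(r_j-\tau_j)\beta$. On
$V_j\supset\{|\zeta_j|\leq5L\}$, their logarithms are harmonic with gradient at
most $v+2\Lambda$. Hence the second derivatives of these logarithms are uniformly
bounded for $|\zeta_j|\leq4$.

Let $c_j=(\alpha_j(p_j)/\beta_j(p_j))^{1/2}$, and choose a polynomial $P$ with
$P(z_j)=c_j$ for all $j$. Define linear forms
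\[
 \ell_1=\xi_1,\qquad \ell_2=P\xi_1+Q\xi_2,\qquad
 \theta_j=\frac{\ell_2/c_j-\ell_1}{\zeta_j}.
\]
The form $\theta_j$ is holomorphic across $z_j$, and $(\ell_1,\theta_j)$ is a
coframe on $V_j$. Consider
\begin{align*}
 D&=\alpha|\ell_1|^2+\beta|\ell_2|^2&&\text{on }\{Q\neq0\},\\
 D_j^+&=\alpha|\ell_1|^2+\beta|\ell_2-c_j\ell_1|^2
   &&\text{on }V_j\cap\{r_j+\tau_j>0\},\\
 D_j^-&=\alpha|\ell_1-\ell_2/c_j|^2+\beta|\ell_2|^2
   &&\text{on }V_j\cap\{r_j-\tau_j>0\}.
\end{align*}
Since $\alpha\beta|Q|^2=1$, these are smooth abelian metrics on the stated sets.
Their potentials are $\log\alpha$, $\log\alpha$ and $-\log\beta$, and their
coframes are
\[
 (\ell_1,\ \ell_2/Q),\qquad \bigl(\ell_1,\ (\ell_2-c_j\ell_1)/Q\bigr),\qquad
 \bigl((\ell_1-\ell_2/c_j)/Q,\ \ell_2\bigr).
\]
In particular, $D_j^+$ is smooth on the vertical half-line above $p_j$, and
$D_j^-$ on the one below.

\emph{Step 2: comparison of the three forms.}
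Let $w_j=\frac12\log(\alpha_j/(c_j^2\beta_j))$. Then $w_j(p_j)=0$, and on $V_j$
we have $|\nabla w_j|\leq C$ and $\partial_tw_j\geq2m$. Thus
$\pm w_j\geq2m|\tau_j|-C|\zeta_j|$ where $\pm\tau_j\geq0$. In the
$D$-orthonormal coordinates $(\sqrt\alpha\,\ell_1,\sqrt\beta\,\ell_2)$, the form
$D_j^\pm$ is obtained from $D$ by a shear of size
\[
 \varepsilon_j^\pm=(c_j^2\beta/\alpha)^{\pm1/2}
 =\ee^{\mp w_j}\,\frac{r_j\pm\tau_j}{|\zeta_j|}.
\]
The shear and its inverse have norm at most $1+\varepsilon_j^\pm$. Therefore
\begin{equation}\label{eq:shear}
 \dist(D,D_j^\pm)\leq2\varepsilon_j^\pm\leq C\ee^{C|\zeta_j|-m|\tau_j|}
 \qquad\text{on }V_j\cap\{|\zeta_j|\geq1,\ \pm\tau_j\geq0\}.
\end{equation}

\emph{Step 3: patching.}
Fix a smooth $\chi:\R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on
$[2,\infty)$. Let $G=D$ outside the tubes $T_j=\{|\zeta_j|\leq2\}$, and let
\[
 G=\chi(|\zeta_j|)D_j^\pm+\bigl(1-\chi(|\zeta_j|)\bigr)D
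 \qquad\text{on }T_j\cap\{\pm\tau_j>0\}.
\]
This is a metric away from the discs $T_j\cap\{\tau_j=0\}$. On each core
$B(p_j,4)$, replace $G$ by
\[
 \chi(r_j-2)\,\alpha_j\bigl(|\ell_1|^2+|\theta_j|^2\bigr)
 +\bigl(1-\chi(r_j-2)\bigr)G.
\]
The result, still denoted by $G$, is a metric on all of $\R^3$. Set
$H_0=G/\sqrt{\det G}$. By \eqref{eq:rules}, this normalization replaces the
residual by its trace-free part. It increases neither $|\Res|$ nor the distance
to a metric of determinant one, so it suffices to estimate $G$.

\emph{Step 4: proof of \textup{(1)}.}
Consider the $j$-th core, and drop the index $j$ from $r,\tau,\zeta,\theta,w$.
Substituting $\ell_2=c_j(\ell_1+\zeta\theta)$ gives
\begin{gather*}
 \frac D{\alpha_j}=\frac{|\ell_1|^2}{r+\tau}
   +\ee^{-2w}\frac{|\ell_1+\zeta\theta|^2}{r-\tau},\\
 \frac{D_j^+}{\alpha_j}=\frac{|\ell_1|^2}{r+\tau}+\ee^{-2w}(r+\tau)|\theta|^2,
 \qquad
 \frac{D_j^-}{\alpha_j}=(r-\tau)|\theta|^2
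   +\ee^{-2w}\frac{|\ell_1+\zeta\theta|^2}{r-\tau}.
\end{gather*}
So the matrix of $G/\alpha_j$ in the coframe $(\ell_1,\theta)$ is a smooth
positive definite function of $(x-p_j,w(x))\in B_4\times\R$, and this function
depends only on $\chi$. Since $w$ is uniformly bounded in $C^2$ on the core and
$\log\alpha_j$ is harmonic, $|\Res(G)|\leq C$ there.

Outside the cores, the residual vanishes unless $1\leq|\zeta_j|\leq2$ for some
$j$. At such a point $x_0$, use the coframe
$(\sqrt{\alpha(x_0)}\,\ell_1,\sqrt{\beta(x_0)}\,\ell_2)$ and put
$\varepsilon=\varepsilon_j^\pm(x_0)$, with the sign of $\tau_j(x_0)$. At $x_0$,
the matrix of $D$ is the identity and has bounded first and second derivatives,
while $G-D$ and its first two derivatives are $O(\varepsilon)$. By
\eqref{eq:shear}, $\varepsilon$ and $G(x_0)^{-1}$ are bounded. As $\Res(D)=0$, we
obtain $|\Res(G)(x_0)|\leq C\varepsilon\leq C\ee^{-mr_j(x_0)}$. This proves (1).

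\emph{Step 5: proof of \textup{(2)} and \textup{(3)}.}
By admissibility, $\phi_\Theta\geq m$ wherever all $r_j\geq1/m$. Outside the
tubes and cores, $H_0=D$ and $|\nabla\log\alpha|\leq v+2\Lambda+1$. This proves
(3). For large $L_0$, it also proves (2) when $B(x,L)$ meets no tube.

If $B(x,L)$ meets $T_j$, then $|\zeta_j|\leq4L$ and $|\tau_j|\geq s-5L\geq s/2$ on
this ball. So the ball lies in $V_j$, meets no core and no other tube, and
$\tau_j$ has a constant sign $\pm$ on it. The potential of $D_j^\pm$ satisfies
\eqref{eq:potential} there by Step~1. We have $G=D_j^\pm$ where $|\zeta_j|\leq1$.
Elsewhere $G$ is a convex combination of $D$ and $D_j^\pm$, so \eqref{eq:shear}
gives $\dist(G,D_j^\pm)\leq C\ee^{CL-ms/2}$. Since $s\geq L^2$, this is at most
$1/s$ for large $L_0$.
\end{proof}

\section{Discretization of a smoothed charge}\label{sec:arrays}

We will mollify the surface charge before discretizing it. It is therefore enough
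to treat measures with bounded density in $\R^3$.

\begin{theorem}\label{thm:arrays}
Let $\lambda\neq0$ be a positive measure with bounded, compactly supported
density, and suppose that $\phi_\lambda:=v-U_\lambda/4\pi\geq3m>0$ on $\R^3$.
There are $\Lambda>0$ and, for all large integers $L$, admissible pairs
$(\Theta_L,L)$ with $N_L$ points such that $4\pi N_L/L^4\to\lambda(\R^3)$, the set
$L^{-4}\Theta_L$ lies within distance $2/L$ of $\supp\lambda$, and
\begin{equation}\label{eq:quadrature}
 \max_j\sup_{x\in V_j}\Bigl|v-\sum_{k\neq j}\frac1{r_k(x)}
 -\phi_\lambda(L^{-4}x)\Bigr|\longrightarrow0.
\end{equation}
\end{theorem}

\begin{proof}
Divide $\R^3$ into the half-open cubes of the grid $L^{-1}\mathbb Z^3$. In each
cube $W$ we place $\lfloor L^4\lambda(W)/4\pi\rfloor$ points. A vertical column
of cubes has mass $O(L^{-2})$, so it receives at most $M^2L^2$ points, for some
integer $M$ independent of $L$. Its base contains $M^2L^2$ points of the lattice
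$(ML^2)^{-1}\mathbb Z^2$. We may therefore choose all our points $y_j$ above
distinct lattice points. Put $p_j=L^4y_j$. Then
\[
 |z_j-z_k|\geq d:=L^2/M\geq10L\qquad(j\neq k)
\]
for large $L$. Only $O(L^3)$ cubes meet $\supp\lambda$. Hence the measure
$\lambda_L=4\pi L^{-4}\sum_j\delta_{y_j}$ arises from $\lambda$ by discarding mass
$O(1/L)$ and moving the rest by at most $2/L$. This gives the assertions about
$N_L$ and the support.

Let $x=(z,t)\in V_j$. For $k\neq j$ we have $|\zeta_k|\geq d/2$. The open discs of
radius $d/2$ about these $z_k$ are disjoint, and $|z'-z|\leq2|\zeta_k|$ for $z'$
in the $k$-th disc. So for every $\varepsilon>0$,
\begin{equation}\label{eq:near}
 \sum_{k\neq j,\ |\zeta_k|\leq\varepsilon L^4}\frac1{|\zeta_k|}
 \leq\frac C{d^2}\int_{|z'-z|\leq2\varepsilon L^4}\frac{d^2z'}{|z'-z|}
 \leq C\varepsilon.
\end{equation}
For $\varepsilon=1$, the remaining terms with $k\neq j$ sum to at most
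$N_L/L^4\leq C$. This provides $\Lambda$.

The kernel $\Gamma_\varepsilon(y)=1/\max(|y|,\varepsilon)$ is bounded and
Lipschitz, so $\Gamma_\varepsilon*\lambda_L\to\Gamma_\varepsilon*\lambda$
uniformly on $\R^3$. The bounded density gives
$|U_\lambda-\Gamma_\varepsilon*\lambda|\leq C\varepsilon^2$. Since
$r_k\geq|\zeta_k|$, \eqref{eq:near} gives
\[
 \Bigl|\sum_{k\neq j}\frac1{r_k(x)}
 -\frac1{4\pi}(\Gamma_\varepsilon*\lambda_L)(L^{-4}x)\Bigr|
 \leq C\varepsilon+\frac1{\varepsilon L^4}.
\]
Letting $L\to\infty$ and then $\varepsilon\to0$ proves \eqref{eq:quadrature}. As
$\phi_\lambda\geq3m$, the last condition of Definition~\ref{def:admissible}
follows.
\end{proof}

\section{The exact solution from the maximum principle}\label{sec:exact}

This section shows that an approximate solution can be corrected whether or not
its residual is small. We start with a comparison principle.

\begin{lemma}\label{lem:comparison}
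Let $H$ and $H_0$ be metrics of class $C^2$ on $B_R$ that agree on the boundary.
Suppose that $\Res(H)=0$ and $|\Res(H_0)|\leq-\Delta\rho$ for a smooth function
$\rho\geq0$. Then $\dist(H,H_0)\leq\rho$.
\end{lemma}

\begin{proof}
We claim that if $\Res(H')\geq0\geq\Res(H'')$ on $B_R$ and $H'\leq H''$ on the
boundary, then $H'\leq H''$ on $B_R$. By \eqref{eq:rules}, the claim applies to
the pairs $(H,\ee^\rho H_0)$ and $(\ee^{-\rho}H_0,H)$, and proves the lemma.

Multiplying $H'$ by $\ee^{\varepsilon(|x|^2-R^2)}$ and later letting
$\varepsilon\downarrow0$, we may assume $\Res(H')>0$. If the claim fails, the
least constant $\kappa$ with $H'\leq\kappa H''$ on $B_R$ exceeds $1$, and
$\kappa H''-H'$ has a null vector $\xi_0\neq0$ at an interior point $x_0$.

Add a variable $x_4$ on which the metrics do not depend, and read $\partial_2$
and $\bar\partial_2$ as $\partial_t-i\partial_{x_4}$ and
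$\partial_t+i\partial_{x_4}$. For a vector $\xi$ holomorphic in $(z,t+ix_4)$ and
any metric $G$, the product rule and \eqref{eq:semilinear} give
\[
 \Delta_{\R^4}(\xi^*G\xi)=\xi^*G\Res(G)\xi
 +\sum_a\bigl|\partial_a\xi+G^{-1}(\partial_aG)\xi\bigr|_G^2.
\]
Choose $\xi$ affine, with value $\xi_0$ at $(x_0,0)$, so that the last sum
vanishes at that point for $G=H''$. Then $\xi^*(\kappa H''-H')\xi$ has negative
Laplacian at a point where it attains its minimum $0$. This is impossible.
\end{proof}

Derivatives are also controlled by a subharmonic quantity.

\begin{lemma}\label{lem:derivatives}
Let $\Res(H)=0$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item If a Hermitian matrix function $\dot H$ solves the linearized equation at
$H$, then the nonnegative function $\tr\bigl((H^{-1}\dot H)^2\bigr)$ is
subharmonic. In particular,
$\mathcal E=\sum_i\tr\bigl((H^{-1}\partial_{x_i}H)^2\bigr)$ is subharmonic.
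\item If $M^{-1}I\leq H\leq MI$ on $B(x,1)$, then $|\nabla^kH(x)|\leq C(k,M)$ for
all $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $J=H^{-1}\dot H$, which is self-adjoint with respect to $H$. The variation of
$H^{-1}\partial_aH$ is $J_a=\partial_aJ+[H^{-1}\partial_aH,J]$, and $J_a$ is the
$H$-adjoint of $\bar\partial_aJ$. The linearized equation is
$\sum_a\bar\partial_aJ_a=0$. Hence
\[
 \Delta\tr J^2=2\sum_a\bar\partial_a\tr(JJ_a)
 =2\sum_a\tr\bigl((\bar\partial_aJ)J_a\bigr)\geq0.
\]
By translation invariance, we may take $\dot H=\partial_{x_i}H$. This proves (1).

In (2), $\mathcal E$ is comparable to $|\nabla H|^2$, and the trace of
\eqref{eq:semilinear} gives $\Delta\tr H\geq M^{-1}|\nabla H|^2$. Multiply by a
cutoff function and integrate by parts twice. This bounds the integral of
$\mathcal E$ over $B(x,3/4)$, and the mean value inequality bounds $\mathcal E$
on $B(x,1/2)$. Now \eqref{eq:semilinear} bounds $\Delta H$, and the interior
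$W^{2,p}$ and Schauder estimates bound all derivatives.
\end{proof}

\begin{proposition}\label{prop:exact}
Let $H_0$ be a metric on $\R^3$ with $\det H_0=1$ and
$|\Res(H_0)|\leq-\Delta\rho$, where $\rho\geq0$ is smooth. Then there is a metric
$H$ on $\R^3$ with
\[
 \Res(H)=0,\qquad\det H=1,\qquad\dist(H,H_0)\leq\rho.
\]
\end{proposition}

\begin{proof}
We first solve the Dirichlet problem on a fixed ball $B_R$. The constants in this
step may depend on $R$ and $H_0$. Let $G_s=(1-s)I+sH_0$, and consider the set of
$s\in[0,1]$ for which $\Res(H)=0$ has a positive definite solution in
$C^{2,1/2}(B_R)$ with boundary values $G_s$. It contains $0$. By
\eqref{eq:semilinear}, such solutions are smooth in the interior.

The set is open. At a solution, the derivative of
$H\mapsto(H\Res(H),H|_{\partial B_R})$ on Hermitian matrices differs from the
Dirichlet problem for $\Delta$ by terms of lower order, so it is Fredholm of
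index zero. It is injective by Lemma~\ref{lem:derivatives}(1) and the maximum
principle. Hence the implicit function theorem applies.

The set is closed. Lemma~\ref{lem:comparison} gives
$\dist(H,G_s)\leq C(R^2-|x|^2)$ with $C$ independent of $s$. This bounds $H$ and
$H^{-1}$ on $B_R$, and $\nabla H$ on $\partial B_R$. Since $\mathcal E$ is
subharmonic, $\nabla H$ is bounded on all of $B_R$. By \eqref{eq:semilinear} and
the global $W^{2,p}$ and Schauder estimates, the solutions are bounded in
$C^{2,3/4}(B_R)$, and so precompact in $C^{2,1/2}(B_R)$.

Thus there is a solution $H_R$ with boundary values $H_0$. By \eqref{eq:rules},
$\log\det H_R$ is harmonic with zero boundary values, so $\det H_R=1$.
Lemma~\ref{lem:comparison} now gives $\dist(H_R,H_0)\leq\rho$ for every $R$. By
Lemma~\ref{lem:derivatives}(2), a subsequence converges smoothly on compact sets
as $R\to\infty$. Its limit is the required metric.
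\end{proof}

\section{The magnetic-bag limit}\label{sec:limit}

The next lemma shows that a bound on the distance to an abelian metric is enough
to determine the Higgs norm. Exponential decay of the nonabelian components is a
familiar phenomenon; see \cite{JT,Taubes,SunWang}, and \cite{Fadel}, where it is
also combined with interpolation. Here we obtain it without any smallness
assumption, from a one-dimensional Hardy inequality and an exponential weight in
the manner of Agmon~\cite{Agmon}.

\begin{lemma}\label{lem:abelian}
Given $m,M>0$, there are $R_0,c,C,C_k>0$ with the following property. Let
$R\geq R_0$, and let $H$ be a metric on $B(x,R)$ with $\Res(H)=0$ and $\det H=1$.
Suppose that $H$ is within distance $\delta\leq M$ of an abelian metric whose
potential satisfies $\partial_tu\geq m$ and $|\nabla u|\leq M$. Then, at the
center $x$, we have $\Phi\neq0$ and
\[
 \bigl||\Phi|-\partial_tu\bigr|\leq\frac{C\delta}R,\qquad
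 \bigl|\nabla^k\Delta|\Phi|\bigr|\leq C_k\ee^{-cR}\quad(k\geq0).
\]
\end{lemma}

\begin{proof}
Take $x=0$ and $R\geq4$. In the coframe of the abelian metric, write
\[
 H=\begin{pmatrix}\ee^\psi&b\\ \bar b&\ee^{-\psi}(1+|b|^2)\end{pmatrix},
 \qquad\gamma=\ee^{-\psi}b.
\]
The first column of $H^{-1}\partial_aH$ has entries
$\partial_a\psi-\gamma\ee^{2\psi}\partial_a\bar\gamma$ and
$\ee^{2\psi}\partial_a\bar\gamma$. So $\Res(H)=0$ and Lemma~\ref{lem:dictionary}
give
\begin{gather}
 \sum_a\partial_a(\ee^{2\psi}\bar\partial_a\gamma)=0,\label{eq:gamma}\\
 \Delta\psi=\sum_a|\bar\partial_ab-b\,\bar\partial_a\psi|^2,\qquad
 |\Phi|^2-(\partial_t\psi)^2=|\partial_tb-b\,\partial_t\psi|^2.\label{eq:psi}
\end{gather}
The distance hypothesis gives $|\psi-u|\leq\delta$ and $|b|\leq\sinh\delta$. For
$y\in B_{R-1}$, multiply $H$ on both sides by the constant matrix
$\operatorname{diag}(\ee^{-u(y)/2},\ee^{u(y)/2})$. This changes neither $b$ nor
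$\nabla\psi$, and the result lies between $\ee^{-2M}I$ and $\ee^{2M}I$ on
$B(y,1)$. By Lemma~\ref{lem:derivatives}(2), $b$ and $\nabla\psi$ are bounded in
every $C^k(B_{R-1})$, independently of $R$.

We next show that $b$ is exponentially small. Let $\|\cdot\|$ be the norm of
$L^2(B_R)$, and let $\chi$ be a real Lipschitz function vanishing on
$\partial B_R$. Testing \eqref{eq:gamma} against $\chi^2\bar\gamma$ and taking
real parts gives
\[
 \sum_a\|\ee^\psi\bar\partial_a(\chi\gamma)\|^2=\|b\nabla\chi\|^2.
\]
On the other hand, $\int\partial_t(\ee^{2u}|\chi\gamma|^2)=0$ and
$\partial_tu\geq m$, so the Cauchy--Schwarz inequality gives
\[
 m\|\ee^u\chi\gamma\|\leq\|\ee^u\partial_t(\chi\gamma)\|.
\]
Since $\bar\partial_2=\partial_t$ and $|\psi-u|\leq M$, these combine to
$2\kappa\|\chi b\|\leq\|b\nabla\chi\|$, where $\kappa=m\ee^{-2M}/2$. Choose
$\chi(y)=\ee^{\kappa(R-|y|)}-1$, for which $|\nabla\chi|=\kappa(\chi+1)$. Then
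$\|\chi b\|\leq\|b\|$, and hence
\[
 \|b\|_{L^2(B_{3R/4})}\leq\ee^{-\kappa R/4}\|(\chi+1)b\|
 \leq C\delta R^{3/2}\ee^{-\kappa R/4}.
\]
For $y\in B_{R/2}$, Sobolev embedding and interpolation now give, with
$c=\kappa/8$,
\[
 |\nabla^kb(y)|^2\leq C_k\|b\|_{L^2(B(y,1))}\|b\|_{C^{2k+4}(B(y,1))}
 \leq C_k\delta\ee^{-cR}.
\]

Both right-hand sides in \eqref{eq:psi} are quadratic in $b$. So they and their
derivatives of every order are $O(\delta\ee^{-cR})$ on $B_{R/2}$. As $u$ is
harmonic, the gradient estimate for Poisson's equation on $B_{R/2}$ yields
\[
 |\nabla(\psi-u)(0)|\leq\frac CR\sup|\psi-u|+CR\sup|\Delta\psi|
 \leq\frac{C\delta}R.
\]
For large $R_0$, it follows that $|\Phi(0)|\geq\partial_t\psi(0)\geq m/2$.
Therefore
\[
 |\Phi|-\partial_t\psi=\frac{|\Phi|^2-(\partial_t\psi)^2}{|\Phi|+\partial_t\psi}
\]
and its derivatives of every order are $O(\delta\ee^{-cR})$ at $0$. The same is
true of $\Delta\partial_t\psi$. Both estimates follow.
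\end{proof}

We now assemble the construction for a smoothed charge and return to the scale of
the bag.

\begin{proposition}\label{prop:positive}
Let $\lambda$ and $N_L$ be as in Theorem~\ref{thm:arrays}. For all large $L$,
there is a smooth finite-energy $SU(2)$ monopole $(A_L,\Phi_L)$ with coupling
$L^4$, mass $v$, topological charge $N_L$, and $|\Phi_L|\leq v$. As $L\to\infty$,
\[
 |\Phi_L|\longrightarrow\phi_\lambda\qquad\text{in }L^1_{\mathrm{loc}}(\R^3)
 \text{ and in }C^\infty_{\mathrm{loc}}(\R^3\setminus\supp\lambda).
\]
\end{proposition}

\begin{proof}
Let $H_0$ be the metric of Proposition~\ref{prop:model} for $(\Theta_L,L)$. Since
\[
 \Delta(1+r_j^2)^{-1/2}=-3(1+r_j^2)^{-5/2},
\]
Proposition~\ref{prop:exact} applies with $\rho=C\sum_j(1+r_j^2)^{-1/2}$. It gives
a metric $H$, and hence a monopole $(A,\Phi)$ with $e=1$. On each $V_j$,
admissibility gives
\begin{equation}\label{eq:key}
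 \dist(H,H_0)\leq\rho\leq C\Bigl(1+\sum_{k\neq j}\frac1{r_k}\Bigr)\leq C(1+v).
\end{equation}
This bound is independent of $L$. By Proposition~\ref{prop:model}(2), for large
$L$ we may apply Lemma~\ref{lem:abelian} on $B(x,L)$ whenever
$s=\min_jr_j(x)\geq L^2$, with $\delta(x)=1/s+\sup_{B(x,L)}\rho\leq C$. At all
such points,
\begin{equation}\label{eq:bulk}
 \bigl||\Phi|-\phi_{\Theta_L}\bigr|\leq\frac{C\delta(x)}L,\qquad
 \bigl|\nabla^k\Delta|\Phi|\bigr|\leq C_k\ee^{-cL}.
\end{equation}

\emph{Mass and energy.} Fix $L$. Then $\delta(x)=O(|x|^{-1})$, so
$|\Phi|=v+O(|x|^{-1})$ at infinity. The Bogomolny equation and the Bianchi
identity give $\Delta|\Phi|^2=2|d_A\Phi|^2$. Hence $|\Phi|\leq v$ by the maximum
principle. If $\chi\geq0$ is a smooth compactly supported function equal to $1$
on $B_1$, then
\[
 2\int_{B_r}|d_A\Phi|^2\leq\int(|\Phi|^2-v^2)\,\Delta\bigl(\chi(x/r)\bigr)=O(1)
 \qquad(r\to\infty).
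\]
Since $|F_A|=|d_A\Phi|$, the energy is finite.

\emph{Charge.} Keep $L$ fixed, and let $x=(z,t)$ tend to infinity along a
nonvertical ray from the origin. By Proposition~\ref{prop:model}(3),
Lemma~\ref{lem:abelian} applies on $B(x,|z|/2)$ with $\delta=O(|x|^{-1})$. It
gives $|\Phi|=\phi_{\Theta_L}+O(|x|^{-2})$ along the ray. So the bounded function
$|x|(v-|\Phi|)$ tends to $N_L$ along almost every ray. By dominated convergence,
the mean $h(r)$ of $|\Phi|$ over $\partial B_r$ satisfies $r(v-h(r))\to N_L$. By
\eqref{eq:charge}, $r^2h'(r)$ tends to the topological charge. Integrating from
$r$ to infinity shows that this charge is $N_L$.

\emph{Convergence.} Define
\[
 A_L=\sum_iA_i(L^4y)\,dy_i,\qquad\Phi_L(y)=\Phi(L^4y).
\]
This is a finite-energy monopole with coupling $L^4$, mass $v$ and charge $N_L$.
Let $X_L$ be the union of the balls of radius $L^{-2}$ about the points of
$L^{-4}\Theta_L$. By \eqref{eq:bulk} and \eqref{eq:quadrature},
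\[
 \sup_{\R^3\setminus X_L}\bigl||\Phi_L|-\phi_\lambda\bigr|\to0,\qquad
 \sup_{\R^3\setminus X_L}\bigl|\nabla^k\Delta|\Phi_L|\bigr|
 \leq C_kL^{4k+8}\ee^{-cL}\to0;
\]
the term $1/r_j$ omitted in \eqref{eq:quadrature} is at most $L^{-2}$ here. The
set $X_L$ has volume $O(L^{-2})$, and both $|\Phi_L|$ and $\phi_\lambda$ take
values in $[0,v]$. This gives convergence in $L^1_{\mathrm{loc}}$. A compact set
disjoint from $\supp\lambda$ is disjoint from $X_L$ for large $L$. Since
$\phi_\lambda$ is harmonic off $\supp\lambda$, the interior estimates for $\Delta$,
applied to $|\Phi_L|-\phi_\lambda$, give the smooth convergence.
\end{proof}

\paragraph{Proof of Theorem~\ref{thm:main}.}
Put $v=v_n$. For $k\geq2$, let $\vartheta_k\geq0$ be a smooth radial function of
integral one supported in $B_{1/k}$, and set
\[
 \mu_k=(1-1/k)\,\mu*\vartheta_k.
\]
By \eqref{eq:newton},
\[
 \phi_{\mu_k}=v/k+(1-1/k)\,\phi*\vartheta_k\geq v/k,
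\]
so Proposition~\ref{prop:positive} applies to $\lambda=\mu_k$. We have
$\mu_k(\R^3)\to q$ and $\phi_{\mu_k}\to\phi$ in $L^1_{\mathrm{loc}}$. By the mean
value property, $\phi*\vartheta_k=\phi$ at distance greater than $1/k$ from $S$.
Hence also $\phi_{\mu_k}\to\phi$ in $C^\infty_{\mathrm{loc}}(\R^3\setminus S)$.

Let $E_k$ be the compact set of points of $B_k$ at distance at least $2/k$ from
$S$. It is disjoint from $\supp\mu_k$. Choose $L\geq k$ so large that the monopole
of Proposition~\ref{prop:positive} for $\mu_k$ has no Higgs zero on $E_k$ and
satisfies
\[
 \bigl\||\Phi_L|-\phi_{\mu_k}\bigr\|_{C^k(E_k)}
 +\bigl\||\Phi_L|-\phi_{\mu_k}\bigr\|_{L^1(B_k)}
 +\Bigl|\frac{4\pi N_L}{L^4}-\mu_k(\R^3)\Bigr|<\frac1k.
\]
Call this monopole $(A^{(k)},\Phi^{(k)})$, and denote its coupling and charge by
$e_k$ and $N_k$. It is smooth, has finite energy and mass $v$, and satisfies
$|\Phi^{(k)}|\leq v$. Moreover $e_k\to\infty$ and $4\pi N_k/e_k\to q>0$, so
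$N_k\to\infty$. Finally, $|\Phi^{(k)}|\to\phi$ both in
$C^\infty_{\mathrm{loc}}(\R^3\setminus S)$ and in $L^1_{\mathrm{loc}}(\R^3)$. The
first convergence gives (i), and applying $*d$ to it gives (ii). The second gives
(iii), because $*d$ is continuous on distributions. \qed

\end{document}
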